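\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Non-CCA graphs on Sylow cyclic groups]{An elementary characterisation of
non-CCA graphs on Sylow cyclic groups of order not divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

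\begin{abstract}
A Cayley graph is \emph{CCA} if the automorphisms preserving its natural
edge-colouring all normalise the regular representation of the group. Morgan,
Morris and Verret characterised the connected non-CCA graphs on groups that have
cyclic Sylow subgroups and order not divisible by four. Their argument depends on
the classification of the finite simple groups.

We give a short elementary proof of their characterisation, based on two
calculations with a pair of generators. It also determines by hand the examples of
orders $21$ and $42$ that they found by computer.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite. Given a group $G$ and a subset
$S=S^{-1}$ of $G$, the \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as
vertices and, for $s\in S$, joins $g$ to $sg$ by an edge of colour
$\{s,s^{-1}\}$. (We allow $1\in S$; loops play no role.) The automorphisms that
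preserve each colour form a group $\Aut_c(\Cay(G,S))$. It contains $G$, acting by
right multiplication, and also the group $\Aut_{\pm1}(G,S)$ of those automorphisms
of $G$ that fix or invert each element of $S$.

\begin{defn}[\cite{HKMM}]
We call $\Cay(G,S)$ a \emph{CCA} graph when
$\Aut_c(\Cay(G,S))=G\rtimes\Aut_{\pm1}(G,S)$ or, equivalently, when $G$ is normal
in $\Aut_c(\Cay(G,S))$.
\end{defn}

A group is \emph{Sylow cyclic} if all of its Sylow subgroups are cyclic. The
non-abelian group $\F_{21}$ of order $21$ is Sylow cyclic and has a connected
non-CCA graph \cite[Example~2.3]{HKMM}. Dobson, Hujdurovi\'c, Kutnar and Morris
\cite{DHKM} showed that this graph is a Cartesian factor of every connected non-CCA
graph of odd squarefree order. Morgan, Morris and Verret
\cite[Theorems~5.1 and~5.2, Proposition~5.3]{MMV} went on to characterise the
connected non-CCA graphs, and their colour-preserving groups, for all Sylow cyclic
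groups of order not divisible by four.

The proof in \cite{MMV} is an induction through minimal normal subgroups of the
colour-preserving group. It relies on the list of simple groups with a
$2$-complement, which comes from the classification of the finite simple groups,
and also on Gasch\"utz's theorem and the Schur multiplier of $\PSL(2,7)$. The
proof given here needs none of these. We record whether an automorphism preserves
or reverses the direction of each monochromatic cycle, and compare these signs for
two colours at a time. For colours of prime order $q\geq5$, two linear equations
force the signs to agree. For $q=3$, a disagreement produces a relation of length
six, which can only hold in $\F_{21}$. The group $\PSL(2,7)$ then enters as the
automorphism group of the Fano plane.

Several supporting ideas are borrowed. The reduction to colours of prime-power
order is from \cite{HKMM}, and signs of this kind are used for abelian groups in
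\cite{AM}. The use of cyclic characteristic sections in passing from odd to even
order is close to an argument of D.~W.~Morris \cite{Morris}, which in turn follows
\cite[Corollary~6.13]{HKMM}. The construction in Proposition~\ref{converse} is the
one in \cite{MMV}. Applying Galois conjugation of roots of unity to permutation
groups is an idea that goes back to Burnside. No result from these sources is
assumed.

Section~\ref{sec:prelim} introduces signs and describes the example on $\F_{21}$.
Section~\ref{sec:pairs} contains the two calculations, and Section~\ref{sec:odd}
applies them to groups of odd order. In Section~\ref{sec:main}, we deduce the full
characterisation.

\section{Preliminaries}\label{sec:prelim}

Maps are written on the left. A subgroup of $G$, when regarded as a permutation
group, acts by right multiplication. We write $G'$ for the derived subgroup of
$G$, and $A_1$ for the stabiliser of $1$ in a group $A$ of permutations of $G$.
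We use the following classical theorem without further comment.

\begin{thm}[H\"older, Burnside, Zassenhaus; see {\cite[Theorem~9.4.3]{Hall}}]
If $G$ is Sylow cyclic, then $G'$ and $G/G'$ are cyclic groups of coprime orders.
\end{thm}

\begin{defn}
A permutation $\varphi$ of $G$ \emph{respects} $s\in G$ if
$\varphi(sg)\in\{s\varphi(g),s^{-1}\varphi(g)\}$ for all $g\in G$. If moreover
$s^2\neq1$, then the \emph{sign} $\eps_s\colon G\to\{\pm1\}$ of $\varphi$ is
defined by
\[
\varphi(sg)=s^{\eps_s(g)}\varphi(g).
\]
For a group $A$ of permutations of $G$, let $\Sigma(A)$ be the set of elements of
$G$ that are respected by every member of $A$.
\end{defn}

Thus $A\leq\Aut_c(\Cay(G,S))$ if and only if $S\subseteq\Sigma(A)$. Note that
respecting an involution means commuting with left multiplication by it.

\begin{lem}\label{signs}
Let $X\subseteq G$, let $\varphi$ respect every element of $X$, and let $s\in X$
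with $s^2\neq1$.
\begin{enumerate}
\item[(a)] We have $\eps_s(sg)=\eps_s(g)$ for all $g$. Moreover, $\varphi$
respects every power $s^i$, and $\eps_{s^i}=\eps_s$ whenever $s^{2i}\neq1$.
\item[(b)] If $\varphi$ commutes with left multiplication by $u$, then $\varphi$
respects $u^{-1}su$, and $\eps_{u^{-1}su}(g)=\eps_s(ug)$ for all $g$.
\item[(c)] The right cosets of $\grp{X}$ are permuted by $\varphi$.
\item[(d)] If $X$ generates $G$ and all the signs $\eps_w$ with $w\in X$ are
constant, then $\varphi\in G\rtimes\Aut_{\pm1}(G,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\eps_s(sg)\neq\eps_s(g)$, then $\varphi(s^2g)=\varphi(g)$, contradicting
injectivity. Hence $\varphi(s^ig)=s^{i\eps_s(g)}\varphi(g)$ for all $i$, which
gives (a). For (b), we have
$\varphi(u^{-1}sug)=u^{-1}s^{\eps_s(ug)}u\varphi(g)$. Part (c) follows by
induction on the length of words in $X$. In (d), the map
$\alpha(g)=\varphi(g)\varphi(1)^{-1}$ satisfies $\alpha(w)=w^{\pm1}$ and
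$\alpha(wg)=\alpha(w)\alpha(g)$ for $w\in X$, so it lies in $\Aut_{\pm1}(G,X)$.
\end{proof}

The next lemma describes the known example on $\F_{21}$; compare
\cite[Section~4]{MMV}.

\begin{lem}\label{fano}
Let $F\cong\F_{21}$, let $s$ and $t$ be distinct elements of order $3$ with
$ts^{-1}\in F'$, and let $T=\Aut_c(\Cay(F,\{s^{\pm1},t^{\pm1}\}))$. Then
$T\cong\PSL(2,7)$, and $F$ is a maximal subgroup of $T$. The only orbits of $T_1$
on $F\setminus\{1\}$ of length at most $2$ are $\{s,s^{-1}\}$ and $\{t,t^{-1}\}$.
\end{lem}

\begin{proof}
Call the right cosets of $\grp{s}$ points and those of $\grp{t}$ lines, a point
and a line being incident when they meet. Let $x=ts^{-1}$. Then $t=sx^l$ with
$l\in\{2,4\}$, and $t^{-1}=s^{-1}x^{-1}$. So the line $\grp{t}x^j$ is incident with
the points $\grp{s}x^i$ for which $i-j\in\{0,l,-1\}$. As this is a difference set
modulo $7$, we have a Fano plane, and its flags correspond to the elements of $F$.

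A permutation respects $s$ and $t$ exactly when it permutes the points and permutes
the lines. Hence $T$ is the automorphism group of the Fano plane, acting on flags.
This is the simple group $\PSL(2,7)$ of order $168$, and a flag stabiliser has
orbits of lengths $1,2,2,4,4,8$ on flags. Finally, $|T:F|=8$ and, being simple, $T$
has no subgroup of index $2$ or $4$.
\end{proof}

\section{Pairs of generators}\label{sec:pairs}

In this section, $C$ is a cyclic normal subgroup of a group $G$, and $s,t\in G$
satisfy $x:=ts^{-1}\in C$. Note that $\grp{x}$ is normal in $G$.

\begin{lem}\label{linear}
Let $q\geq5$ be a prime not dividing $|C|$, let $\omega\in\CC$ be a primitive $q$th
root of unity, and let $\tau=\omega+\omega^{-1}$. If a vector $v$ in a
finite-dimensional left $\CC G$-module satisfies
\[
(s+s^{-1})v=\tau v=(t+t^{-1})v,
\]
then $xv=v$.
\end{lem}

\begin{proof}
Let $y=s^{-1}x^{-1}s$ and $z=sxs^{-1}$; both are generators of $\grp{x}$. Since
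$t=xs$ and $t^{-1}=ys^{-1}$, the hypothesis reads
\[
sv+s^{-1}v=\tau v,\qquad xsv+ys^{-1}v=\tau v.
\]
Eliminating first $s^{-1}v$ and then $sv$, we obtain
\[
(x-y)sv=\tau(1-y)v,\qquad (y-x)s^{-1}v=\tau(1-x)v.
\]
Multiplying the last equation by $s$ gives $(x^{-1}-z)v=\tau(1-z)sv$. As $x$, $y$
and $z$ commute, it follows that
\begin{equation}\label{eq:tau}
(x-y)(x^{-1}-z)v=\tau^2(1-z)(1-y)v.
\end{equation}

Suppose that $xv\neq v$. Then $v$ has a nonzero component in an eigenspace of $x$
with eigenvalue $\zeta\neq1$. On this eigenspace, $y$ and $z$ act as powers of
$\zeta$ different from $1$, so \eqref{eq:tau} shows that
$\tau^2=2+\omega^2+\omega^{-2}$ lies in $\QQ(\zeta)$. The order of $\zeta$ is
coprime to $q$, so $\QQ(\zeta,\omega)$ has an automorphism that fixes $\zeta$ and
squares $\omega$. Therefore $\omega^4+\omega^{-4}=\omega^2+\omega^{-2}$, that is,
$\omega^4=\omega^{\pm2}$. This is impossible for $q\geq5$.
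\end{proof}

\begin{lem}\label{hexagon}
Suppose that $|C|$ is coprime to $6$ and that $s$ and $t$ have order $3$. If a
permutation $\varphi$ of $G$ respects $s$ and $t$, and $\eps_s\neq\eps_t$, then $x$
has order $7$ and $\grp{s,t}\cong\F_{21}$.
\end{lem}

\begin{proof}
Let $n$ be the order of $x$. Since $s\neq t$, we have $n>1$. Write $sxs^{-1}=x^k$
and work modulo $n$. From $s^3=(xs)^3=1$ we get $k^3\equiv1$ and $1+k+k^2\equiv0$.
Hence $(ts)^3=x^{1+k^2+k^4}=1$. Also,
\[
t^b=x^{c(b)}s^b\quad\text{for } b=\pm1,\qquad\text{where } c(1)=1
\text{ and } c(-1)=-k^2.
\]

Choose $h$ with $\eps_s(h)\neq\eps_t(h)$. The relation $tststs=1$ gives a closed
walk that begins $th,\,h,\,s^{-1}h,\dots$. Its image under $\varphi$ gives a
relation
\[
t^{b_1}s^{a_1}t^{b_2}s^{a_2}t^{b_3}s^{a_3}=1\qquad(a_i,b_i\in\{\pm1\})
\]
in which $b_1=\eps_t(h)$ and $a_1=\eps_s(s^{-1}h)=\eps_s(h)=-b_1$. Substituting for
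the powers of $t$, and using $\grp{x}\cap\grp{s}=1$, we find that
\[
c(b_1)+c(b_2)+k^{b_2+a_2}c(b_3)\equiv0.
\]
The last term is a power of $k$ up to sign, so $m=c(b_1)+c(b_2)$ satisfies
$m^6\equiv1$. If $b_1=b_2$, then $m^6\equiv64$, so $n$ divides $63$. Otherwise
$m^2=(1-k^2)^2\equiv-3k^2$ and $m^6\equiv-27$, so $n$ divides $28$. Either way
$n=7$. Then $k\equiv2$ or $4$, and
$\grp{s,t}=\grp{x}\rtimes\grp{s}\cong\F_{21}$.
\end{proof}

\section{Sylow cyclic groups of odd order}\label{sec:odd}

In this section, $G$ is Sylow cyclic of odd order. Let $s\in G$ have prime order
$q$, where $q$ does not divide $|G'|$, and let $u\neq1$ have prime-power order. We
define the \emph{partner of $s$ along $u$}, an element of order $q$ in $sG'$, as
follows. If $u$ is a $q$-element, then $\grp{u}$ embeds in the cyclic group $G/G'$,
and the partner is the unique power of $u$ in $sG'$. Otherwise, the partner is
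$u^{-1}su$.

\begin{prop}\label{constant}
Let $\varphi$ respect every element of a generating set $S$ of $G$ consisting of
nontrivial elements of prime-power order, and let $s\in S$ be a $q$-element. If $q$
divides $|G'|$, or if $q\geq5$, then $\eps_s$ is constant.
\end{prop}

\begin{proof}
By Lemma~\ref{signs}(a), we may replace $s$ by a power of order $q$. It suffices to
fix $u\in S$ and show that $\eps_s(ug)=\eps_s(g)$ for all $g$. By the same lemma,
this certainly holds if $\eps_s=\eps_u$.

\smallskip
\textbf{Case 1:} $q$ divides $|G'|$.

Here $\grp{s}$ is the only subgroup of order $q$ in $G$. If $u$ is a $q$-element,
then $s$ is a power of $u$, so $\eps_s=\eps_u$. Otherwise, let $s'=usu^{-1}$. This
is a power of $s$, so $\eps_{s'}=\eps_s$. Applying $\varphi$ to $usg=s'ug$ gives
\[
u^as^{\eps_s(g)}=(s')^{\eps_s(ug)}u^b
\]
for some $a,b\in\{\pm1\}$. Reducing modulo $\grp{s}$ shows that $u^a=u^b$, so
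$s^{\eps_s(g)}$ and $s^{\eps_s(ug)}$ are conjugate in $G$. As $|G|$ is odd, $s$ is
not conjugate to $s^{-1}$, and hence $\eps_s(ug)=\eps_s(g)$.

\smallskip
\textbf{Case 2:} $q\geq5$ and $q$ does not divide $|G'|$.

Project $G/G'$ onto its Sylow $q$-subgroup and embed the latter in $\CC^\times$.
This gives a homomorphism $\lambda\colon G\to\CC^\times$ that is trivial on
elements of order coprime to $q$, and for which $\omega=\lambda(s)$ has order $q$.
Let $v=\lambda\circ\varphi$ and let $t$ be the partner of $s$ along $u$. Put
$\delta(g)=\eps_u(g)$ if $u$ is a $q$-element, and $\delta(g)=\eps_s(ug)$
otherwise. Then
\begin{equation}\label{eq:v}
v(s^{\pm1}g)=\omega^{\pm\eps_s(g)}v(g),\qquad
v(t^{\pm1}g)=\omega^{\pm\delta(g)}v(g).
\end{equation}
Indeed, the first formula is immediate. When $u$ is a $q$-element, the second holds
because $\eps_t=\eps_u$ and $\lambda(t)=\omega$. Otherwise it follows from the
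first, because $\lambda(u)=1$ and so $v(ug)=v(g)$ for all $g$.

Let $G$ act on the functions $G\to\CC$ by $(av)(g)=v(a^{-1}g)$. By \eqref{eq:v},
both $s+s^{-1}$ and $t+t^{-1}$ multiply $v$ by $\omega+\omega^{-1}$.
Lemma~\ref{linear}, with $C=G'$, shows that $ts^{-1}$ fixes $v$, so $v(tg)=v(sg)$
for all $g$. Now \eqref{eq:v} gives $\eps_s=\delta$, which proves the claim for
both kinds of $u$.
\end{proof}

\begin{thm}\label{odd}
Let $G\leq A\leq\Aut_c(\Gamma)$, where $\Gamma$ is a connected Cayley graph on $G$,
and suppose that $G$ is not normal in $A$. Then $G=F\times H$ and $A=T\times J$,
acting coordinatewise, where
\begin{itemize}
\item $F=\grp{s,t}$ and $T$ are as in Lemma~\ref{fano}, with $s,t\in\Sigma(A)$, and
\item $J=H\rtimes E$ for some elementary abelian $2$-subgroup $E$ of $\Aut(H)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $S$ be the set of nontrivial elements of prime-power order in $\Sigma(A)$. By
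Lemma~\ref{signs}(a), $S$ generates $G$. Let $U$ consist of the elements of $S$ of
order coprime to $3$, and let $H=\grp{U}$. By Proposition~\ref{constant}, each
$\eps_u$ with $u\in U$ is constant for every member of $A$, and so defines a
homomorphism $A\to\{\pm1\}$. Let $B$ be the intersection of their kernels. Then
$G\leq B\trianglelefteq A$, and $B$ commutes with left multiplication by $H$.

\smallskip
\textbf{Step 1:} Finding $F$.

Suppose that $\eps_s$ is constant for every $s\in S$ and every member of $B$. These
signs then define a homomorphism $B\to\{\pm1\}^S$ with kernel $G$. So $G$ is the
set of elements of odd order in $B$, and is normal in $A$, a contradiction.

We may therefore fix $\varphi\in B$ and $s,u\in S$ such that
$\eps_s(ug)\neq\eps_s(g)$ for some $g$. By Proposition~\ref{constant}, $s$ is a
$3$-element and $3$ does not divide $|G'|$. Passing to a power, we may assume that
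$s$ has order $3$. Let $X$ be the set of elements of order $3$ in
$\Sigma(B)\cap sG'$, and let $t$ be the partner of $s$ along $u$. By
Lemma~\ref{signs}(a,b), we have $t\in X$, and either $\eps_t=\eps_u$ or
$\eps_t(g)=\eps_s(ug)$ for all $g$. In both cases $\eps_t\neq\eps_s$. By
Lemma~\ref{hexagon}, $F=\grp{s,t}\cong\F_{21}$, and $F'$ is the unique subgroup of
order $7$ in $G'$. Let $T$ be as in Lemma~\ref{fano}.

Choose $h$ with $\eps_s(h)\neq\eps_t(h)$. The map
$g\mapsto\varphi(gh)\varphi(h)^{-1}$ lies in $B$, fixes $1$, and moves one of $s$
and $t$. By Lemma~\ref{signs}(c), it stabilises $F$. Since $F$ is maximal in $T$,
it follows that the setwise stabiliser of $F$ in $B$ induces all of $T$.

\smallskip
\textbf{Step 2:} Splitting $G$.

Let $w\in X$. The sign $\eps_w$ of $\varphi$ differs from $\eps_s$ or from
$\eps_t$, so Lemma~\ref{hexagon} shows that $ws^{-1}$ or $wt^{-1}$ lies in $F'$.
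Thus $w\in F$. As $B$ respects $w$, the $T_1$-orbit of $w$ is contained in
$\{w,w^{-1}\}$. By Lemma~\ref{fano}, and since $w\in sG'$, we have $w\in\{s,t\}$.
Hence $X=\{s,t\}$. By Lemma~\ref{signs}(b), $H$ permutes $X$ by conjugation. Having
odd order, it therefore centralises $F$.

Now let $w\in S\setminus U$. Some power of $w$ lies in $X$ and so acts nontrivially
on $F'$. But $w$ is a $3$-element and $|\Aut(F')|=6$, so $w^3$ centralises $F'$.
Thus $\grp{w^3}$ does not contain the subgroup of order $3$ of $\grp{w}$, which
means that $w^3=1$. This shows that $S\setminus U\subseteq\{s^{\pm1},t^{\pm1}\}$.
Hence $G=FH$ and, since $F$ has trivial centre, $G=F\times H$. It follows that
$S\setminus U$ generates $F$, so $s,t\in S$.

\smallskip
\textbf{Step 3:} Splitting $A$.

By Lemma~\ref{signs}(c), $A$ permutes the cosets of $F$ and the cosets of $H$. So
each $\psi\in A$ has the form $\psi(fh)=\psi_1(f)\psi_2(h)$ for $f\in F$ and
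$h\in H$. Here $\psi_1\in T$, and $\psi_2\in H\rtimes\Aut_{\pm1}(H,U)$ by
Lemma~\ref{signs}(d). If $\psi\in B$, then $\psi_2\in H$. Thus
$H\leq B\leq T\times H$, and $B$ projects onto $T$ by Step~1, so $B=T\times H$.
In particular $T\leq A$, and therefore $A=T\times J$ with
$H\leq J\leq H\rtimes\Aut_{\pm1}(H,U)$. Since $U$ generates $H$, the group
$\Aut_{\pm1}(H,U)$ is an elementary abelian $2$-group.
\end{proof}

\section{Order not divisible by four}\label{sec:main}

From now on, $G$ is a Sylow cyclic group whose order is not divisible by four. We
begin with \cite[Theorem~5.1]{MMV}. The hypotheses that $\Gamma$ is connected and
that $A$ contains $G$ are implicit there.

\begin{thm}\label{main}
Let $\Gamma=\Cay(G,S)$ be connected, let $G\leq A\leq\Aut_c(\Gamma)$, and let $R$
be a Sylow $2$-subgroup of $G$. If $G$ is not normal in $A$, then
$G=(F\times H)\rtimes R$ and $A=(T\times J)\rtimes R$, where
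\begin{enumerate}
\item[(i)] $\PSL(2,7)\cong T\trianglelefteq A$,
\item[(ii)] $T\cap G=F\cong\F_{21}$,
\item[(iii)] $J\cap G=H\trianglelefteq J\trianglelefteq A$,
\item[(iv)] the centraliser of $H$ in $J$ is contained in $H$,
\item[(v)] $H$ has a complement in $J$, which is an elementary abelian $2$-group,
\item[(vi)] $H\trianglelefteq A$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $|R|\leq2$, we have $G=O\rtimes R$ with $|O|$ odd. Let $\Sigma=\Sigma(A)$.
If $|G|$ is odd, let $r=1$. Otherwise, some element of $S$ has even order, so
$\Sigma$ contains an involution $r$. In both cases
\begin{equation}\label{eq:r}
\varphi(rg)=r\varphi(g)\qquad(\varphi\in A,\ g\in G),
\end{equation}
and so $r$ normalises $\Sigma$ by Lemma~\ref{signs}(b).

Each element of $S$ is a product of an element of $\Sigma\cap O$ and at most one
involution $z\in\Sigma$. For such $z$, the group $A$ commutes with left
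multiplication by $zr$, so $zr\in\Sigma\cap O$. Hence
$G=\grp{\Sigma\cap O}\grp{r}$, and $\Sigma\cap O$ generates $O$. By
Lemma~\ref{signs}(c), $A$ permutes the cosets of $O$. If $A_0$ is the setwise
stabiliser of $O$, then $A=A_0\rtimes R$ and $A_0\cap G=O$. By \eqref{eq:r}, $A_0$
acts faithfully on $O$, and it preserves the colours of the connected graph
$\Cay(O,\Sigma\cap O)$.

Suppose that $O$ is normal in $A_0$. Then each $\varphi\in A_1$ restricts to an
automorphism $\alpha$ of $O$. Let $\rho$ be the automorphism of $O$ induced by $r$,
and let $1\neq w\in\Sigma\cap O$. As $w$ and $\rho(w)$ both lie in $\Sigma$, we
have $\rho\alpha(w)=\rho(w)^a$ and $\alpha\rho(w)=\rho(w)^b$ with
$a,b\in\{\pm1\}$. Now $\rho(w)$ gives a nontrivial element of $O'$ or of $O/O'$.
These groups are cyclic of odd order, so $\alpha$ and $\rho$ commute on them, and
$a=b$. Thus $\alpha\rho=\rho\alpha$, and \eqref{eq:r} shows that $\varphi$ is an
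automorphism of $G$. But then $G$ is normal in $A=GA_1$, a contradiction.

Theorem~\ref{odd} now gives $O=F\times H$ and $A_0=T\times J$ with $J=H\rtimes E$,
and hence (ii), (v) and $J\cap G=H$. The group $T$ is the last term of the derived
series of $A_0$, the group $J$ is the centraliser of $T$ in $A_0$, and $H$ is the
set of elements of odd order in $J$. All three are therefore normal in $A$, which
gives (i), (iii) and (vi). Finally, $J$ acts faithfully on the set $H$, where the
centraliser of the regular subgroup $H$ is semiregular. This centraliser has odd
order, and (iv) follows.
\end{proof}

We turn to the connection set, and prove \cite[Theorem~5.2]{MMV} and its converse
\cite[Proposition~5.3]{MMV}. Given $S$ and a decomposition $G=(F\times H)\rtimes R$
with $F$ and $H$ normal in $G$ and $R=\grp{r}$, put
\[
Y=S\setminus(F\cup HR),\qquad
S'=(F\cap S)\cup\{r\}\cup\{w^2\colon w\in Y\},\qquad
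\Gamma'=\Cay(FR,S').
\]

\begin{thm}\label{graphs}
Let $\Gamma=\Cay(G,S)$ be connected and non-CCA, and let $A=\Aut_c(\Gamma)$. In
Theorem~\ref{main}, take $R=\grp{r}$ with $r\in\Sigma(A)$. Then
\begin{enumerate}
\item $\Gamma'$ is connected and non-CCA,
\item every element of $Y$ has the form $fz$, where $f\in F$ has order $3$ and
$z\in Hr$ has order $2$, and
\item if $Y\neq\emptyset$, then $|R|=2$ and $R$ centralises $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $s,t\in F$ be given by Theorem~\ref{odd} and let $D=\{s^{\pm1},t^{\pm1}\}$.
Note that $D\subseteq\Sigma(A)$: these elements are respected on $O$, and an
element $d\in D$ is then respected on $rO$ provided that $rdr\in\Sigma(A)\cap O$;
more directly, the proof of Theorem~\ref{odd} may be run with the nontrivial
elements of prime-power order in $\Sigma(A)\cap O$ as its generating set $S$, and
Step~2 places $D$ in that set. We have $G=F\rtimes HR$ and, by Theorem~\ref{odd}
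and \eqref{eq:r},
\begin{equation}\label{eq:T}
\varphi(zf)=z\varphi(f)\qquad(\varphi\in T,\ z\in HR,\ f\in F).
\end{equation}
Let $w=zf\in\Sigma(A)$, with $z\in HR$ and $1\neq f\in F$. The $T_1$-orbit of $w$
is contained in $\{w,w^{-1}\}$. By \eqref{eq:T} and Lemma~\ref{fano}, it follows
that $f\in D$ and $zf^{-1}=w^{-1}=f^{-1}z^{-1}$. Reducing modulo $F$ gives $z^2=1$,
and hence $zf=fz$. In particular, $\Sigma(A)\cap F=D\cup\{1\}$, and so $r$
normalises $D$.

If $w\in Y$, then $z\neq1$, so $z$ is an involution. Thus $|R|=2$ and $z\in Hr$,
which proves (2). Since $z$ and $H$ centralise $f$, so does $r$. The coset $fF'$
contains exactly one other element of $D$, and $r$ must centralise it too. Hence
$r$ centralises $F$. By \eqref{eq:T}, $T$ then commutes with right multiplication
by $r$, which proves (3).

The projection $G\to FR$ with kernel $H$ maps $w=fz\in Y$ to $fr=w^{-2}r$. It
therefore maps $S$ into $\grp{S'}$, so $\Gamma'$ is connected. By \eqref{eq:T},
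$T$ acts faithfully on the set $FR$, and it preserves the colours of $\Gamma'$
because $S'\subseteq\Sigma(A)$. As $T$ does not normalise $F$, it does not
normalise $FR$. So $\Gamma'$ is non-CCA.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{main} shows that a suitable $r$ always exists. The
condition $r\in\Sigma(A)$ says that $A_1R$ is a subgroup, and the same
normalisation is made at the start of the proof of \cite[Theorem~5.2]{MMV}. It
cannot be omitted: for the graphs in Corollary~\ref{small}(2), any other choice of
$R$ violates (2).
\end{rem}

\begin{prop}\label{converse}
Let $G=(F\times H)\rtimes R$, where $F\cong\F_{21}$, the subgroups $F$ and $H$ are
normal in $G$, and $R=\grp{r}$ is a Sylow $2$-subgroup. Let $S=S^{-1}$ generate
$G$. Suppose that {\rm(1)} and {\rm(2)} of Theorem~\ref{graphs} hold, and that $R$
centralises $F$ if $Y\neq\emptyset$. Then $\Cay(G,S)$ is connected and non-CCA.
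\end{prop}

\begin{proof}
Connectivity is clear. By (1), some $\varphi\in\Aut_c(\Gamma')$ fixes $1$ and is
not an automorphism of $FR$. Extend it to $G$ by $\varphi(hg)=h\varphi(g)$ for
$h\in H$ and $g\in FR$. The extension is not an automorphism of $G$. Since
$r\in S'$ and $r$ normalises $H$, it commutes with left multiplication by $HR$.
Since $F$ centralises $H$, it respects every element of $S'\cap F$.

It remains to consider $w=fz\in Y$. Here $z$ centralises $F$, so
$f^{-1}=w^2\in S'\cap F$, and
$\varphi(wg)=f^{\pm1}z\varphi(g)=w^{\pm1}\varphi(g)$. Thus $\varphi$ is
colour-preserving.
\end{proof}

These results reduce the problem to the groups $FR$ of order $21$ or $42$. Their
non-CCA graphs were determined in \cite[Proposition~5.4]{MMV} using
\textsc{magma}, and can now be read off.

\begin{cor}\label{small}
Let $G$ be $\F_{21}$, $\AGL(1,7)$ or $\F_{21}\times\ZZ_2$, let $F$ be its subgroup
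of order $21$, and let $S=S^{-1}$ generate $G$, with $1\notin S$. Then $\Cay(G,S)$
is non-CCA if and only if one of the following holds, for some $s,t\in F$ as in
Lemma~\ref{fano} and $D=\{s^{\pm1},t^{\pm1}\}$.
\begin{enumerate}
\item $G=\F_{21}$ and $S=D$.
\item $G=\AGL(1,7)$ and $S$ is $\{s^{\pm1},r\}$ or $D\cup\{r\}$, where $r$ is an
involution with $rsr=t$.
\item $G=\F_{21}\times\grp{r}$ with $|r|=2$, and $S\subseteq D\cup Dr\cup\{r\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that the graph is non-CCA. As $H=1$, the proof of Theorem~\ref{graphs}
shows that $r$ normalises $D$, that $S\subseteq D\cup Dr\cup\{r\}$, and that
$S\subseteq D\cup\{r\}$ unless $r$ centralises $F$. In $\AGL(1,7)$, the involution
$r$ normalises $sF'$ but does not centralise $F$, so it interchanges $s$ and $t$.
Since $S$ generates $G$, we obtain the list.

Conversely, in each case $r$ normalises $D$ (take $r=1$ in the first). So the
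action of $T$ on $G$ defined by \eqref{eq:T} respects $D\cup\{r\}$, and also $Dr$
when $r$ is central. It does not normalise $G$, because it does not normalise $F$.
\end{proof}

\end{document}
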